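\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Perfect teleportation of a qudit with a partially entangled
channel and a projective measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure entangled channel can teleport a $d$-level state perfectly only
if none of its squared Schmidt coefficients exceeds $1/d$. For a qubit,
every such channel can be used with a projective measurement on the
sender's two particles. For $d\ge3$ this has been known only for special
channels. We prove it for every $d$ and every channel of local dimension
$n\ge4d^3$. The protocol needs no ancilla and has $nd$ outcomes, the
fewest possible for a complete measurement. No condition on $n$ is needed
if $d=3$ or $4$ and the $d$ largest coefficients are equal, or if all
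squared coefficients are below $1/[\pi(d-1)]$. A conjecture of Chen,
Shen, and Zhang therefore holds for $d=3,4$, and for every other $d$ in
all but finitely many channel dimensions. For any remaining channel, an
ancilla with $1+\lceil\log_2d\rceil$ levels is enough.
\end{abstract}

\maketitle

\section{Introduction}

Quantum teleportation \cite{Bennett} lets a sender, Alice, deliver an
unknown state to a receiver, Bob, by consuming shared entanglement.
Alice measures the input together with her half of the entangled channel
and announces the result. Bob then restores the input with a unitary
operation. The teleportation is called perfect if its fidelity and its
success probability both equal one. Experiments have now reached
three-level inputs \cite{Luo,Hu}, which gives reason to ask which
channels can carry more than a qubit.

Let the input have $d$ levels, and let the channel be a pure state of two
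$n$-level particles. If all local operations are allowed, perfect
teleportation is possible exactly when no squared Schmidt coefficient
exceeds $1/d$ \cite{Nielsen,Morikoshi,Gour}. We call such channels
\emph{admissible}. The known general method first concentrates the
channel into a maximally entangled state. This requires a generalized
measurement and leads to as many as $nd^2$ messages. The original scheme
instead uses one projective measurement on Alice's two particles, with no
ancilla. We call a perfect protocol of this kind \emph{projective}. It
has $nd$ outcomes.

Gour \cite{Gour} found a projective protocol for a qubit through every
admissible channel. His protocol for $d\ge3$ depends on certain phase
factors which, as he pointed out, do not always exist. Chen, Shen, and
Zhang \cite{CSZ} gave a projective protocol for a qubit with a lower
average classical cost, for channels whose two largest Schmidt
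coefficients are equal. They conjectured that a $d$-level state can
likewise be teleported when the $d$ largest coefficients are equal. A
projective measurement is one of their requirements, and without it the
conjecture would follow from the criterion above. Zhu, Zhang, and Chen
\cite{ZZC} later treated a qubit through all admissible two-qutrit
channels. Li, Yan, and Gao \cite{LYG} teleported a qutrit through a pair
of four-level particles, but only probabilistically.

In this work we show that an admissible channel has a projective protocol
in each of the following situations:
\begin{enumerate}
\item[(a)] $n\ge4d^3$, with no further assumption;
\item[(b)] $d=3$ or $4$, and the $d$ largest Schmidt coefficients are equal;
\item[(c)] all squared coefficients are below $1/[\pi(d-1)]$.
\end{enumerate}
Statement (a) is the main result. It extends the result of
Ref.~\cite{CSZ} to every input dimension, and it replaces equality of the
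largest coefficients by a necessary and sufficient condition. It includes
channels for which Gour's phase factors do not exist. For all admissible
channels, in any dimension, we also reduce the number of messages from
$nd^2$ to $nd(1+\lceil\log_2d\rceil)$.

Section~\ref{example} introduces the idea with a qutrit and a two-ququart
channel. Statements (a)--(c) are proved in Sec.~\ref{general}.
Section~\ref{cost} concerns the classical cost and the entanglement of
Alice's measurement. Section~\ref{discussion} compares our protocol with
Gour's and states what remains open, and Sec.~\ref{summary} concludes.

\section{Two-ququart quantum channel}\label{example}

We first fix the notation for general $d\ge2$. Particle 1 has the basis
$\ket j$, $j\in\mathbb Z_d$, and carries the input $\ket\phi_1$. The
channel is
\begin{equation}
\ket\Phi_{23}=\sum_{l=1}^na_l\ket l_2\ket l_3,\qquad
a_1\ge\dots\ge a_n\ge0 .
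\end{equation}
We call $\lambda_l=d\,a_l^2$ the \emph{weight} of level $l$. The weights
sum to $d$, and the channel is admissible when $\lambda_1\le1$. We write
$\omega=e^{2\pi i/d}$, $X\ket j=\ket{j+1}$, and $Z\ket j=\omega^j\ket j$.

Suppose that Alice's outcome corresponds to the vector
$\ket\psi_{12}=\sum_l\ket{\psi_l}_1\ket l_2$. Bob is left with the
unnormalized state $\sum_la_l\langle\psi_l|\phi\rangle\ket l_3$. This has
the form $\sqrt P\,V\ket\phi$, with an isometry $V$ independent of $\phi$,
exactly when
\begin{equation}\label{faithful}
\sum_l\lambda_l\proj{\psi_l}=dP\,\openone .
\end{equation}
The outcome then has probability $P$, and Bob can undo $V$ by a unitary
operation. We call a vector obeying Eq.~(\ref{faithful}) \emph{faithful}.
Our task is to find an orthonormal basis of faithful vectors.

Now take $d=3$, $n=4$, and the weights $(1,\frac23,\frac23,\frac23)$. We
show in Sec.~\ref{discussion} that Gour's protocol does not apply to this
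channel. Consider the bases
$\ket{e^c_b}=3^{-1/2}\sum_j\omega^{bj+cj^2}\ket j$, where $c$ labels the
basis and $b$ the vector. One has $Z\ket{e^c_b}=\ket{e^c_{b+1}}$ for
every $c$, whereas $X\ket{e^c_b}\propto\ket{e^c_{b+c}}$. Let Alice measure
the twelve vectors
\begin{align}\label{twelve}
&z_1\ket{e^c_b}\ket1+z_2Z\ket{e^c_b}\ket2\nonumber\\
&\qquad+z_3Z^2\ket{e^c_b}\ket3+z_4X\ket{e^c_b}\ket4 ,
\end{align}
where $b=0,1,2$ and
\begin{align}
c=1:\quad z&=\tfrac12\Bigl(1,\pm\sqrt{\tfrac12},\pm\sqrt{\tfrac32},1\Bigr),
\nonumber\\
c=2:\quad z&=\tfrac12\Bigl(1,\pm\sqrt{\tfrac32},\mp\sqrt{\tfrac12},-1\Bigr).
\end{align}
The four vectors $z$ are orthonormal. Hence the vectors (\ref{twelve}) are
the image of an orthonormal product basis under a controlled unitary.

For $c=1$, levels 2 and 4 are attached to the same state of particle 1.
The left side of Eq.~(\ref{faithful}) then has the eigenvalues $\frac14$,
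$\frac23(\frac18+\frac14)$, and $\frac23\cdot\frac38$, which are equal.
For $c=2$, level 4 joins level 3 instead, with the same result. All twelve
vectors are faithful, with $P=1/12$.

The useful feature is that the level coupled through $X$ changes its
partner from one outcome to another without affecting orthogonality. Its
weight can thus be shared among levels that have too little.

\section{General protocol}\label{general}

Let the channel be admissible, and let $n\ge4d^3$. We construct Alice's
basis in four steps.

\emph{Step 1: Reduction to a basis of particle 2.} For $c=0,\dots,d-1$
and $b\in\mathbb Z_d$, define the quadratic-phase bases
(compare Ref.~\cite{WF})
\begin{equation}
\ket{e^c_b}=\frac1{\sqrt d}\sum_{j\in\mathbb Z_d}
\omega^{bj}e^{-i\pi cj(j+d)/d}\ket j .
\end{equation}
The coefficients have period $d$ in $j$. Replacing $j$ by $j-1$ multiplies
them by $\omega^{cj}$ and a constant phase. Therefore
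\begin{equation}\label{shift}
Z\ket{e^c_b}=\ket{e^c_{b+1}},\qquad X\ket{e^c_b}\propto\ket{e^c_{b+c}} .
\end{equation}

We will give each level $l$ a label $g_l\in\mathbb Z_d$ and declare it
either \emph{fixed} or \emph{moving}. Put $W_l=Z^{g_l}$ for a fixed level
and $W_l=Z^{g_l}X$ for a moving one. In basis $c$, the \emph{color} of a
fixed level is $g_l$, and that of a moving level is $g_l+c$. For
$z\in\mathbb C^n$, the \emph{load} $L^c_h(z)$ is the sum of
$\lambda_l|z_l|^2$ over the levels of color $h$ in basis $c$. For the
vector
\begin{equation}\label{basis}
\sum_lz_l\,W_l\ket{e^c_b}_1\ket l_2 ,
\end{equation}
Eq.~(\ref{shift}) shows that the left side of Eq.~(\ref{faithful}) is
$\sum_hL^c_h(z)\proj{e^c_{b+h}}$. This vector is thus faithful when the
$d$ loads are equal.

It is enough to find an orthonormal basis of $\mathbb C^n$, divided into
possibly empty groups $G_0,\dots,G_{d-1}$, such that for each $c$
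\begin{enumerate}
\item[(i)] the vectors in $G_c$ have pairwise disjoint supports;
\item[(ii)] $\sum_{u\in G_c}L^c_h(u)$ does not depend on $h$.
\end{enumerate}
Indeed, replace the vectors $u_1,\dots,u_N$ of $G_c$ by their Fourier
combinations $z=N^{-1/2}\sum_je^{2\pi ijk/N}u_j$, $k=1,\dots,N$. By (i),
$L^c_h(z)=N^{-1}\sum_jL^c_h(u_j)$, and by (ii) these loads are equal.
Insert each $z$, with its own $c$ and all $b$, into Eq.~(\ref{basis}). The
resulting $nd$ faithful vectors are orthonormal, because they are the
images of the orthonormal vectors $\ket{e^c_b}\ket z$ under the unitary
$\sum_lW_l\otimes\proj l$.

\emph{Step 2: Choice of labels.} Let $A=(d-1)(2d-1)$. We use the
dimension assumption only in the form
\begin{equation}\label{size}
n\ge4d^3-3d^2+1=(2d+1)A+d(d+1).
\end{equation}
Call the last $A$ levels the \emph{reserve} $R$, and let $\epsilon$ be
their total weight. They are the lightest levels and $n-d\ge dA$, so
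\begin{equation}\label{fits}
\epsilon\le\frac A{n-d}\sum_{l>d}\lambda_l
\le\frac{d-d\lambda_d}{d}=1-\lambda_d .
\end{equation}

Take $d$ bins of capacity 1, and put one of the levels $1,\dots,d$ into
each. Add all of $R$ to the bin containing level $d$, as
Eq.~(\ref{fits}) permits. Next treat the levels $d+1,\dots,n-A$ in order,
as in greedy scheduling \cite{Graham}. Put each into a currently lightest
bin if it fits, and otherwise declare it moving. All levels placed in
bins are fixed.

Number the bins $h=0,\dots,d-1$ so that their unused capacities satisfy
$s_0\ge\dots\ge s_{d-1}$. Give the levels in bin $h$ the label $h$, and
let $h_*$ be the bin containing $R$. Let the moving levels have weights
$q_0\ge\dots\ge q_{r-1}$, and give them the labels $0,\dots,r-1$ in this
order. As the total weight is $d$,
\begin{equation}
T:=\sum_pq_p=\sum_hs_h .
\end{equation}
If $r=0$, every bin is full, and we are done by taking $G_0$ to be the
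computational basis. Assume $r\ge1$. A moving level did not fit into the
lightest bin, and bins only grow, so $q_p>s_0$. Hence $rs_0<T\le ds_0$,
which gives $r\le d-1$.

We claim that
\begin{equation}\label{slack}
q_0+s_0+\epsilon\le1 .
\end{equation}
Consider the $dA$ levels immediately preceding $R$. Each has weight at
least $\epsilon/A$. By Eq.~(\ref{size}), each has index greater than
$d(A+d+1)$.

Suppose first that none of them is moving. Placing $d$ of them in
succession raises the minimum bin weight by at least $\epsilon/A$. This is
because, until that increase is reached, each placement lifts another bin
to at least the old minimum plus $\epsilon/A$. The minimum was at least
$\lambda_d$ to begin with, so
$1-s_0\ge\lambda_d+\epsilon\ge q_0+\epsilon$.

Suppose instead that one of them, say $l$, is moving. Then
$s_0<\lambda_l$, $q_0\le T\le d\lambda_l$, and $\epsilon\le A\lambda_l$.
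Since the weights are ordered, $\lambda_l\le d/l<1/(A+d+1)$. This proves
Eq.~(\ref{slack}) in both cases.

\emph{Step 3: Sharing the moving weight.} Set $q_p=0$ for $r\le p<d$, and
read subscripts modulo $d$. In group $G_c$ we will let the moving levels
place on color $h$ the load
\begin{equation}
y_{c,h}=q_{h-c}\,s_h/T .
\end{equation}
This choice fills all bins and uses up all moving levels:
\begin{equation}\label{margins}
\sum_cy_{c,h}=s_h,\qquad\sum_cy_{c,p+c}=q_p .
\end{equation}
Let $w_c=\max_hy_{c,h}$. Both sequences $q_p$ and $s_h$ are
nonincreasing. Thus $y_{c,h}\le q_0s_c/T$ for $h\ge c$, and
$y_{c,h}\le q_{d-c}s_0/T$ for $h<c$. Adding the two bounds, summing over
$c$, and using Eq.~(\ref{slack}), we get
\begin{equation}\label{budget}
\sum_{c=0}^{d-1}w_c\le q_0+s_0\le1-\epsilon .
\end{equation}

\emph{Step 4: Construction of the groups.} The fixed levels must now make
the loads in each group equal. This requires dividing a level between
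groups, which we do by rotating it with a reserve level. Unoccupied basis
states serve a related purpose in Ref.~\cite{CSZ}. Here the reserve
carries weight of its own, and we must account for it exactly.

For a vector $u$, call $\sum_{l\notin R}\lambda_l|u_l|^2$ its \emph{mass}
and $\sum_{l\in R}\lambda_l|u_l|^2$ its \emph{reserve load}. The reserve
load has color $h_*$ in every basis. Sort the kets $\ket l$ with
$l\notin R$ into $r+d\le2d-1$ \emph{stocks}: one for each moving level,
and one for the fixed levels of each color. The stock of moving level $p$
has mass $q_p$. The stock of color $h$ has mass $1-s_h$, reduced by
$\epsilon$ when $h=h_*$.

We form $G_1,\dots,G_{d-1}$ in turn, each by one draw from every stock.
There are at most $A$ draws, so each can be assigned its own reserve ket
$\ket\rho$. A draw of mass $x$, at most the current mass of the stock, is
made as follows. If $x=0$, do nothing. Otherwise list the vectors of
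positive mass in the stock as $u_1,u_2,\dots$, in an order independent of
$x$, with masses $m_1,m_2,\dots$. Write
\begin{equation}
x=m_1+\dots+m_{j-1}+\theta m_j,\qquad0<\theta\le1 .
\end{equation}
Replace $u_j$ and $\ket\rho$ by
\begin{align}
u'&=\sqrt\theta\,u_j+\sqrt{1-\theta}\,\ket\rho,\nonumber\\
u''&=\sqrt{1-\theta}\,u_j-\sqrt\theta\,\ket\rho .
\end{align}
Move $u_1,\dots,u_{j-1}$ and $u'$ to the group, and leave $u''$ in the
stock. The group gains exactly the mass $x$.

After every draw, the groups, the stocks, and the unused reserve kets
together form an orthonormal basis. The vectors not yet in a group have
pairwise disjoint supports. Each group uses each stock only once, so it
satisfies (i).

The reserve load gained in a draw is a piecewise affine, left-continuous
function of $x$. It is discontinuous only where $x$ leaves $0$ or passes a
value $m_1+\dots+m_j$. There the drawn set acquires a vector arbitrarily
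close to $\ket\rho$, so the jump is $\lambda_\rho\ge0$. In particular,
there are no downward jumps.

Suppose that $G_1,\dots,G_{c-1}$ have been formed, with reserve loads
$t_1,\dots,t_{c-1}$. Put $\epsilon_c=\epsilon-t_1-\dots-t_{c-1}$. The
reserve loads of an orthonormal basis sum to $\epsilon$, so
$\epsilon_c\ge0$. For a parameter $t\in[0,\epsilon_c]$, form $G_c$ by
drawing the masses
\begin{equation}\label{draws}
\begin{array}{ll}
y_{c,p+c}&\text{from the stock of moving level }p,\\
w_c-y_{c,h_*}&\text{from the stock of color }h_*,\\
w_c-y_{c,h}+t\ &\text{from the stock of color }h\ne h_* .
\end{array}
\end{equation}
These amounts are nonnegative, and they are available. For the moving
levels this follows from Eq.~(\ref{margins}). For color $h$, the total
demand so far, apart from the terms $t_1,\dots,t_{c-1},t$, is at most
\begin{equation}
\sum_{c'=0}^{d-1}(w_{c'}-y_{c',h})\le1-\epsilon-s_h
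\end{equation}
by Eqs.~(\ref{margins}) and (\ref{budget}). The omitted terms occur only
for $h\ne h_*$, and they sum to at most $\epsilon$.

Let $D(t)$ be the total reserve load of this group. Its load is $w_c+t$
on each color $h\ne h_*$, and $w_c+D(t)$ on color $h_*$. Condition (ii)
therefore reads $D(t)=t$.

We have $0\le D(t)\le\epsilon_c$, so
\begin{equation}
t_c=\inf\{t\in[0,\epsilon_c]:D(t)\le t\}
\end{equation}
is well defined. If $t_c>0$, left continuity gives $D(t_c)\ge t_c$, and
for $t_c=0$ this inequality is trivial. If $D(t_c)>t_c$, then
$t_c<\epsilon_c$, and the absence of downward jumps would give $D(t)>t$
just to the right of $t_c$. That contradicts the definition of $t_c$.
Hence $D(t_c)=t_c$, and we take $t=t_c$.

Finally, let $G_0$ consist of all vectors left in the stocks and all
unused reserve kets. It satisfies (i). By Eq.~(\ref{margins}), moving
level $p$ contributes the mass $y_{0,p}$ to $G_0$. The load on color $h$,
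summed over all $d$ groups, is consequently
$(1-s_h)+\sum_cy_{c,h}=1$. Every other group satisfies (ii), so $G_0$ does
too. This proves (a): \emph{for $n\ge4d^3$, a projective protocol exists
if and only if $a_1^2\le1/d$.}

For two families of channels the bound on $n$ can be dropped. Suppose that
there are unit vectors $\ket{v_l}\in\mathbb C^d$ with
\begin{equation}\label{gour}
\langle v_l|X^b|v_l\rangle=0\ \ (b\ne0),\qquad
\sum_l\lambda_l\proj{v_l}=\openone .
\end{equation}
Then the vectors
\begin{equation}\label{gourbasis}
\frac1{\sqrt n}\sum_le^{2\pi ikl/n}X^b\ket{v_l}_1\ket l_2 ,
\end{equation}
with $k=1,\dots,n$ and $b\in\mathbb Z_d$, are orthonormal and faithful,
with $P=1/(nd)$. The first condition in Eq.~(\ref{gour}) says that all
components of $\ket{v_l}$ in the eigenbasis $\ket{e^0_j}$ of $X$ have
modulus $1/\sqrt d$. Equation~(\ref{gour}) is thus Gour's condition on
phase factors \cite{Gour}. We now show that it can be met in situations
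(b) and (c).

\emph{Case I.} Let $\lambda_1=\dots=\lambda_d=\lambda$, with $d=3$ or $4$.
Distribute the levels $l>d$ among $d$ initially empty bins, always
choosing a lightest bin. The final bin weights $B_h$ differ by at most
$\lambda$. The numbers $\mu_h=(1-B_h)/\lambda$ then have mean 1 and differ
by at most 1. It follows that
\begin{equation}\label{ratio}
\min_h\mu_h\ge\frac1d,\qquad\frac{\max_h\mu_h}{\min_h\mu_h}\le d+1 .
\end{equation}
It suffices to find complex numbers $x_h$ with $|x_h|^2=\mu_h$ and
\begin{equation}\label{auto}
\sum_hx_hx^*_{h+b}=0\qquad(b\ne0).
\end{equation}
Given these, take $\ket{v_l}=d^{-1/2}Z^l\sum_hx_h\ket h$ for $l\le d$, and
$\ket{v_l}=\ket h$ for a level in bin $h$. The first condition in
Eq.~(\ref{gour}) holds, and the sum in the second is
$\sum_h(\lambda\mu_h+B_h)\proj h=\openone$.

Equation~(\ref{auto}) asks for a circulant unitary matrix with prescribed
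moduli. This problem is understood in orders three and four
\cite{AYP,Rajchel}, and we verify directly what we need.

For $d=3$, only $b=1$ has to be checked. The moduli of its three terms are
proportional to the numbers $\mu_h^{-1/2}$. By Eq.~(\ref{ratio}) these are
within a factor of 2 of each other, so they form a possibly degenerate
triangle. The arguments of the three terms can be any angles that sum to
zero modulo $2\pi$. Rotating the triangle meets this constraint.

For $d=4$, give $x_0,x_1,x_2,x_3$ the arguments $\alpha$, $\gamma+\beta$,
$-\alpha$, $\gamma-\beta$. The equation for $b=2$ becomes
\begin{equation}\label{b2}
\sqrt{\mu_0\mu_2}\cos2\alpha+\sqrt{\mu_1\mu_3}\cos2\beta=0 .
\end{equation}
The equation for $b=1$ has the form $e^{-i\gamma}S+e^{i\gamma}S'=0$. It
can be solved for $\gamma$ when $|S|=|S'|$, that is, when
\begin{equation}\label{b1}
\sin2\alpha\,\sin2\beta=
-\frac{\mu_0-\mu_2}{2\sqrt{\mu_0\mu_2}}\,
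\frac{\mu_1-\mu_3}{2\sqrt{\mu_1\mu_3}} .
\end{equation}
Start with both cosines equal to zero, and increase their moduli subject
to Eq.~(\ref{b2}) until one of them reaches 1. Along this path
$|\sin2\alpha\sin2\beta|$ falls from 1 to 0, and its sign can be chosen
freely. By Eq.~(\ref{ratio}), each fraction in Eq.~(\ref{b1}) has modulus
at most $2/\sqrt5$, so a solution exists. The equation for $b=3$ is the
conjugate of that for $b=1$. This proves (b).

\emph{Case II.} Let $a_1^2<1/[\pi(d-1)]$. We find angles $\theta_l$ with
\begin{equation}\label{moments}
\sum_la_l^2e^{ij\theta_l}=0,\qquad j=1,\dots,d-1 .
\end{equation}
Then $\ket{v_l}=d^{-1/2}\sum_{j=0}^{d-1}e^{ij\theta_l}\ket{e^0_j}$
satisfies Eq.~(\ref{gour}). We adapt Kane's topological method for
equal-weight designs \cite{Kane} to prescribed weights.

Let $f$ be a real trigonometric polynomial of degree at most $d-1$ with no
constant term, and let $M=\max f$. Let $\nu_f$ be the probability measure
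on $[0,2\pi]$ with density proportional to $e^f$. Define angles, which
depend continuously on $f$, by
\begin{equation}
\nu_f\bigl([0,\theta_l(f)]\bigr)=a_1^2+\dots+a_{l-1}^2+\tfrac12a_l^2 .
\end{equation}
The distribution functions of $\nu_f$ and of
$\sum_la_l^2\delta_{\theta_l(f)}$ differ by at most $a_1^2/2$. Integration
by parts gives
\begin{equation}\label{parts}
\sum_la_l^2f(\theta_l(f))\ge\int f\,\mathrm d\nu_f
-\frac{a_1^2}2\int_0^{2\pi}|f'| .
\end{equation}
Every trigonometric polynomial $g$ of degree at most $d-1$ obeys
$\int|g'|\le(d-1)\int|g|$ over a period \cite{Zygmund}. With $g=M-f\ge0$,
this gives $\int|f'|\le2\pi(d-1)M$.

Since $M>0$ for $f\ne0$, compactness shows that the norm of $f$ and
$\max|f'|$ are at most $CM$, with $C$ depending only on $d$. For large $M$
we thus have $f\ge M-1$ on an arc of length $1/(CM)$. Jensen's inequality
applied to $\int e^{-f}\mathrm d\nu_f$ then yields
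\begin{equation}
\int f\,\mathrm d\nu_f\ge\ln\Bigl(\frac1{2\pi}\int_0^{2\pi}e^f\Bigr)
\ge M-1-\ln(2\pi CM).
\end{equation}
As $\pi(d-1)a_1^2<1$, the left side of Eq.~(\ref{parts}) is positive on a
sufficiently large sphere in the space of coefficients of $f$. This side
is the scalar product of the coefficient vector with the continuous field
\begin{equation}
F(f)=\sum_la_l^2\bigl(\cos j\theta_l(f),\sin j\theta_l(f)\bigr)_{j=1}^{d-1}.
\end{equation}
By Brouwer's theorem, a continuous field that points outward on the
boundary of a ball vanishes somewhere inside. A zero of $F$ solves
Eq.~(\ref{moments}), which proves (c).

\section{Entanglement and classical information}\label{cost}

A measurement of particles 1 and 2 with rank-one elements has at least
$nd$ outcomes. More generally, for a channel of Schmidt rank $n$, at least
$nd$ messages are needed whenever no entanglement is left at the end
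\cite{Gour}. The protocols of Sec.~\ref{general} attain this minimum.

For comparison, concentration can be done with $n$ outcomes \cite{JS}, and
the subsequent teleportation multiplies this number by $d^2$. The
concentration step cannot be shortened in general. Its outcomes express
$\Lambda=\mathrm{diag}(\lambda_l)$ as a mixture of projectors of rank $d$.
If $n=d+1$ and $\lambda_1<1$, the full-rank matrix $\openone-\Lambda$ is
then a mixture of rank-one projectors, so at least $n$ outcomes occur.
This method therefore costs $\log_2d$ bits more than $\log_2(nd)$.

We now show that \emph{every} admissible channel can be used with $Knd$
outcomes, where
\begin{equation}
K=1+\lceil\log_2d\rceil .
\end{equation}
The excess is then only $\log_2K$ bits. The construction combines the
pairing rule of pivotal sampling \cite{DT} with the plane rotations
familiar from the Schur--Horn theorem \cite{Horn}.

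Merge the levels into bundles of weight at most 1 until no two bundles can
be merged. Any two then weigh more than 1 together, so there are at most
$2d-1<2^K$ bundles, each of positive weight. Place their weights on leaves
of a complete binary tree of height $K$, and give the other leaves weight
0. If the children of a node have weights $x$ and $y$ with $x+y<1$, give
it the weight $x+y$. Otherwise give it the weight $x+y-1$ and \emph{mark}
it.

All weights lie in $[0,1]$, and a node has weight 1 only if both children
do. Some leaf has weight 0, so the root has weight less than 1. That
weight equals $d$ minus the number of marked nodes, and hence is 0. There
are thus exactly $d$ marked nodes, which we identify with the kets
$\ket j$ of particle 1.

Assign the zero vector to the root and work downward. Suppose that a node
carries a vector $\xi$, supported on its marked proper ancestors, whose
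squared norm is the weight of the node. If the node is unmarked, give its
children $\xi\cos\alpha$ and $\xi\sin\alpha$. If it is the marked node
$j$, give them
\begin{equation}
\ket j\cos\alpha+\xi\sin\alpha,\qquad-\ket j\sin\alpha+\xi\cos\alpha .
\end{equation}
Choose $\alpha$ so that the squared norms are $x$ and $y$. For a marked
node this is possible because $x+y-1\le x\le1$.

Each step preserves the sum of the operators $\proj\xi$, except that a
marked node adds $\proj j$. The sum over the leaves is therefore
$\openone$. Let $\ket{v_l}$ be the normalized vector at the bundle
containing level $l$. Then $\sum_l\lambda_l\proj{v_l}=\openone$, and each
$\ket{v_l}$ involves at most one marked node of each height.

Let $\kappa_j\in\{1,\dots,K\}$ be the height of node $j$, and put
$Y\ket j=e^{2\pi i\kappa_j/K}\ket j$. The average of
$Y^m\proj{v_l}Y^{-m}$ over $m=1,\dots,K$ is diagonal with unit trace.
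Summing its conjugates by all $X^b$ gives $\openone$. Consequently the
$Knd$ vectors
\begin{equation}
\ket{\psi_{mbk}}=\frac1{\sqrt{Kn}}\sum_le^{2\pi ikl/n}
X^bY^m\ket{v_l}_1\ket l_2
\end{equation}
satisfy $\sum\proj{\psi_{mbk}}=\openone$, and each is faithful. The map
$\sum\ket{m,b,k}\langle\psi_{mbk}|$ is an isometry into a space of
dimension $Knd$. Alice can thus perform this measurement with one
$K$-level ancilla.

Equation~(\ref{faithful}) also gives a general form of the complementarity
found for particular qubit schemes in Refs.~\cite{CSZ,ZZC}. Consider any
orthonormal basis of faithful vectors, with outcome probabilities $P_k$.
As in Ref.~\cite{CSZ}, let $\mathcal E_{12}$ be the average entanglement
entropy of the basis vectors, and let $\mathcal H_{12}$ be the Shannon
entropy of the outcomes.

Since $\lambda_l\le1$, the reduced state $\sum_l\proj{\psi_l}$ of a basis
vector is at least $dP\,\openone$. By concavity, its entropy is at least
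$\eta(dP)$, where $\eta(x)$ is the entropy of the distribution
$(x,\dots,x,1-(d-1)x)$. The function $\eta$ increases on $[0,1/d]$. By
Markov's inequality, the outcomes with $P_k\ge4^{-\mathcal H_{12}}$ have
total probability at least $1/2$. Hence
\begin{equation}\label{tradeoff}
\mathcal E_{12}\ge\sum_kP_k\,\eta(dP_k)
\ge\tfrac12\,\eta\bigl(d\,4^{-\mathcal H_{12}}\bigr).
\end{equation}

The first inequality is attained for every $n\ge d$. Take $d-1$ weights
equal to 1 and the others equal to $1/(n-d+1)$. In
Eq.~(\ref{gourbasis}), use $\ket{v_l}=\ket l$ for $l<d$ and
$\ket{v_l}=\ket0$ otherwise. Then $\mathcal E_{12}=\eta(1/n)$. The
entanglement of Alice's measurement can thus approach zero, but by
Eq.~(\ref{tradeoff}) only if $\mathcal H_{12}$ diverges.

\section{Discussion}\label{discussion}

Statement (a) cannot be obtained by solving Gour's condition
(\ref{gour}), however large $n$ is. To see this, let $d=3$ and
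$\lambda_1=1$. Equation~(\ref{gour}) forces every other $\ket{v_l}$ of
positive weight to be orthogonal to $\ket{v_1}$. Rephase the eigenbasis of
$X$ so that $v_1\propto(1,1,1)$. Three numbers of equal modulus sum to
zero only if they form an equilateral triangle. Each of these $v_l$ is
therefore proportional to $(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$.

These two vectors are orthogonal, so the weights
$\lambda_2,\dots,\lambda_n$ must split into two sets of total weight 1.
This fails for the channel of Sec.~\ref{example}, and it fails generically
for every $n\ge4$. By compactness, the channels for which
Eq.~(\ref{gour}) is solvable form a closed set. The failure thus persists
for all nearby channels. Our protocol avoids the obstruction because a
moving level contributes to different colors in different outcomes.

The results have two limitations. First, we have not settled the
conjecture of Ref.~\cite{CSZ} for $d\ge5$ and $d<n<4d^3$, outside
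Case~II. For general channels below the threshold we have only the protocol
with a $K$-level ancilla. The threshold arises because about $2d^2$
reserve levels must be light enough to fit into one bin, and we do not
claim that it is optimal. Second, the quantity we minimize is the number
of messages. We make no claim to lower the average cost $\mathcal H_{12}$
for the qubit channels of Refs.~\cite{CSZ,ZZC}.

\section{Summary}\label{summary}

For channels of local dimension $n\ge4d^3$, we have shown that a single
projective measurement without an ancilla teleports a $d$-level state
whenever any local protocol can. For inputs with three or four levels,
equality of the $d$ largest Schmidt coefficients suffices in every
dimension, as conjectured in Ref.~\cite{CSZ}. For every $d$, so does the
bound $a_1^2<1/[\pi(d-1)]$. Any admissible channel can be used with at
most $\log_2(nd)+\log_2(1+\lceil\log_2d\rceil)$ classical bits.

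Three questions remain. The first is whether every admissible channel has
a projective protocol. The smallest case that we leave undecided is $d=3$
and $n=4$ with general coefficients. The second is whether an ancilla of
size independent of $d$ is always enough. The third is to determine the
least values of $\mathcal H_{12}$ and $\mathcal E_{12}$ for a given
channel.

\end{document}
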